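\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{mathrsfs}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\DeclareMathOperator{\fin}{fin}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\Aut}{Aut}

\title{Cellular relations and dual Dedekind finiteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A set is called dually Dedekind finite if it has no non-injective surjection onto itself. We determine, in $\mathsf{ZF}$, all sets $A$ for which the set $\fin(A)$ of finite subsets of $A$ is dually Dedekind finite: they are the sets on which every ternary relation is cellular. For these sets, every function from $\fin(A)^n$ to itself has only finitely many distinct iterates. The characterization fails for binary relations. We also show that, for an amorphous set $A$ and any $n\geqslant1$, $\mathscr{P}(A)^n$ is dually Dedekind infinite if and only if $A$ is of projective type. This answers both questions left open by Hu, Mao, and Shen.
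\end{abstract}

\maketitle

\section{Introduction}
Without the axiom of choice, an infinite set may share many properties with the finite ones. For instance, it may be \emph{dually Dedekind finite}, meaning that all of its surjections onto itself are injective. It may even be \emph{amorphous}, meaning that it is infinite and each of its subsets is finite or cofinite. A set that is not dually Dedekind finite is called \emph{dually Dedekind infinite}.

Let $\mathscr{P}(A)$ be the power set of $A$ and $\fin(A)$ the set of its finite subsets. In 1974, Truss~\cite{Truss1974} conjectured that $\fin(A)$ is dually Dedekind finite whenever $A$ is amorphous. Goldstern~\cite{Goldstern1997} verified this for strongly amorphous sets, on which every relation is definable with parameters from equality alone. The conjecture was recently refuted by Hu, Mao, and Shen~\cite{Hu2025}, whose counterexample is an amorphous vector space over $\mathbb{F}_2$. They also proved two results in $\mathsf{ZF}$. If $A$ is amorphous of projective type (see Section~\ref{sec:amorphous}), then $\fin(A)$ and $\mathscr{P}(A)$ are dually Dedekind infinite. If $A$ is strictly amorphous, which they showed to be the same as strongly amorphous, then every $\mathscr{P}(A)^n$ is dually Dedekind finite. The other amorphous sets in Truss's classification~\cite{Truss1995} were left undecided.

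We solve the problem for $\fin(A)$ with no assumption on $A$. By a \emph{structure} on $A$ we mean $A$ together with a finite or $\omega$-indexed sequence of finitary relations on $A$. An \emph{enumeration} of a finite set is a tuple listing it without repetition. A structure on $A$ is \emph{cellular} if there are a partition of $A$ into finite sets of bounded size, called \emph{cells}, and a coloring of all enumerations of cells with finitely many colors, such that the following holds.
\begin{quote}
If $\bar p$ and $\bar q$ enumerate different cells and have the same color, then they have the same length, and the permutation $(\bar p\ \bar q)$ that exchanges each $p_j$ with $q_j$ and fixes all other points is an automorphism.
\end{quote}
A relation $R$ on $A$ is \emph{cellular} if $\langle A,R\rangle$ is. For countable structures this is equivalent to the notion introduced by Schmerl~\cite{Schmerl1990}, of which many characterizations are known~\cite{Bodor2024,Braunfeld2022}. We color all enumerations because it may be impossible to choose one for each cell. Finally, a function $f:X\to X$ is \emph{eventually periodic} if $f^k=f^l$ for some $k<l$.

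\begin{theorem}[$\mathsf{ZF}$]\label{thm:main}
For every set $A$, the following are equivalent.
\begin{enumerate}[label=\upshape(\arabic*)]
  \item $\fin(A)$ is dually Dedekind finite.
  \item For all $n\in\omega$, $\fin(A)^n$ is dually Dedekind finite.
  \item For all $n\in\omega$, every $f:\fin(A)^n\to\fin(A)^n$ is eventually periodic.
  \item Every ternary relation on $A$ is cellular.
  \item Every structure on $A$ is cellular.
\end{enumerate}
\end{theorem}

The counterexample of~\cite{Hu2025} is an instance of this theorem. The relation $x+y=z$ on an infinite vector space is not cellular, since each of its non-trivial automorphisms moves infinitely many vectors. For amorphous sets in general we obtain the following dichotomy.

\begin{theorem}[$\mathsf{ZF}$]\label{thm:amorphous}
Let $A$ be amorphous and let $n\geqslant1$. Then $\mathscr{P}(A)^n$ is dually Dedekind infinite if and only if $A$ is of projective type. If $A$ is not of projective type, then every function from $\mathscr{P}(A)^n$ to itself is eventually periodic.
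\end{theorem}

In \cite[Question~6.1]{Hu2025} it is asked whether an amorphous set with a dually Dedekind infinite power set must be of projective type, so the answer is yes. Mao and Shen~\cite{Mao2025} showed that, consistently, there are sets $X_n$ with $X_n^n$ dually Dedekind finite and $X_n^{n+1}$ dually Dedekind infinite, and \cite[Question~6.2]{Hu2025} asks whether these can be power sets of amorphous sets. The answer is no, for each single $n\geqslant1$.

Our method rests on the connection between sets that do not map onto $\omega$ and $\omega$-categorical theories. This connection was developed by Truss~\cite{Truss1995} and Walczak-Typke~\cite{Walczak2005}, and was recently used by Bodor, Braunfeld, and Hanson~\cite{Bodor2025} to transfer results on growth rates to $\mathsf{ZF}$. The main new step, in Section~\ref{sec:towers}, is to extract from any failure of cellularity an increasing chain of finite sets, each of which can be recognized inside the next.

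Theorem~\ref{thm:amorphous} is proved in Sections~\ref{sec:cellular} and~\ref{sec:amorphous} by elementary means. The proof of Theorem~\ref{thm:main} is completed in Section~\ref{sec:main}. Section~\ref{sec:models} shows that in Theorem~\ref{thm:main} one can replace neither ``ternary'' by ``binary'' nor $\fin(A)$ by $\mathscr{P}(A)$. We work in $\mathsf{ZF}$ unless otherwise stated.

\section{Cellular structures and dual Dedekind finiteness}\label{sec:cellular}
We begin with the implication from (5) to (3). The argument extends the use of transpositions in \cite[Theorem~5.3]{Hu2025}. For a structure $\mathfrak{A}$ on $A$ and $E\in\fin(A)$, let $\Aut_E(\mathfrak{A})$ be the group of automorphisms fixing $E$ pointwise. It acts coordinatewise on $\fin(A)^n$.

\begin{lemma}\label{lem:orbits}
Let $\mathfrak{A}$ be a cellular structure on $A$, let $E\in\fin(A)$, and let $n\in\omega$. There is an $N\in\omega$ such that, for every $\bar S\in\fin(A)^n$, the stabilizer of $\bar S$ in $\Aut_E(\mathfrak{A})$ has at most $N$ orbits on $A$.
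\end{lemma}
\begin{proof}
Give each enumeration of a cell meeting $E$ a new color of its own. Suppose that there are now $t$ colors and that all cells have size at most $m$. Put $N=mt2^{mn}$.

Let $\bar S=\langle S_i\rangle_{i<n}$. The \emph{pattern} of an enumeration $\bar p$ of a cell is the pair consisting of its color and the set $\{\langle i,j\rangle\mid p_j\in S_i\}\subseteq n\times m$. There are at most $t2^{mn}$ patterns. Given $N+1$ distinct points, choose for each an enumeration of its cell that begins with that point. Some $m+1$ of these enumerations have the same pattern, and two of those, say $\bar p$ and $\bar q$, enumerate different cells. Then $(\bar p\ \bar q)$ belongs to $\Aut_E(\mathfrak{A})$, fixes $\bar S$, and sends $p_0$ to $q_0$. So two of the given points lie in one orbit.
\end{proof}

\begin{lemma}\label{lem:periodic}
Let $\mathfrak{A}$ be a cellular structure on $A$ and let $E\in\fin(A)$. Every function $f:\fin(A)^n\to\fin(A)^n$ that commutes with all members of $\Aut_E(\mathfrak{A})$ is eventually periodic.
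\end{lemma}
\begin{proof}
Take $N$ from Lemma~\ref{lem:orbits} and put $k=2^{nN}$. For every $\bar S$ and every $j\in\omega$, the stabilizer of $\bar S$ fixes $f^j(\bar S)$, so each coordinate of $f^j(\bar S)$ is a union of its orbits. Hence $\{f^j(\bar S)\mid j\in\omega\}$ has at most $k$ elements. Thus $f^k(\bar S)$ lies on a cycle of length at most $k$, and $f^k=f^{k+k!}$.
\end{proof}

\begin{theorem}\label{thm:periodic}
If every structure on $A$ is cellular, then for all $n\in\omega$, every function $f:\fin(A)^n\to\fin(A)^n$ is eventually periodic.
\end{theorem}
\begin{proof}
For $\bar k,\bar l\in\omega^n$, not both zero, let $R_{\bar k,\bar l}$ consist of the concatenations $\bar a_0\cdots\bar a_{n-1}\bar b_0\cdots\bar b_{n-1}$ in which $\bar a_i$ enumerates a set $S_i$ of size $k_i$, $\bar b_i$ enumerates a set $T_i$ of size $l_i$, and $f(\bar S)=\bar T$. These relations form a structure on $A$ whose automorphisms commute with $f$. Apply Lemma~\ref{lem:periodic}.
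\end{proof}

Observe that an eventually periodic surjection is injective: if $f^{l-k}\circ f^k=f^k$ and $f$ is surjective, then $f^{l-k}$ is the identity.

\section{Amorphous sets that are not of projective type}\label{sec:amorphous}
In this section, we give a sufficient condition for cellularity and deduce Theorem~\ref{thm:amorphous}.

As in \cite[Section~3]{Hu2025}, which follows~\cite{Truss1995}, a \emph{pregeometry} on $A$ is a closure operator $\cl:\fin(A)\to\fin(A)$ with the following two properties.
\begin{itemize}
  \item \emph{Exchange}: if $a,b\notin\cl(S)$ and $a\in\cl(S\cup\{b\})$, then $b\in\cl(S\cup\{a\})$.
  \item \emph{Local homogeneity}: if $S\subseteq T$ are closed and $a,b\in T\setminus S$, then some $\cl$-preserving permutation of $T$ is the identity on $S$, sends $a$ to $b$, and extends to a $\cl$-preserving permutation of each closed $U\supseteq T$.
\end{itemize}
A closure operator is \emph{degenerate} if the closure of every non-empty finite set is the union of the closures of its points. An amorphous set is of \emph{projective type} if it carries a pregeometry that is not degenerate.

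``Definable'' will mean definable with parameters. We call a structure $\mathfrak{A}$ on an infinite set $A$ \emph{$\omega$-categorical} if each $A^k$ has only finitely many $\varnothing$-definable subsets. This property depends only on the theory of $\mathfrak{A}$, and it is preserved by naming finitely many points and by passing to a structure whose relations are definable over a finite set. The next lemma is known (see~\cite{Walczak2005}).

\begin{lemma}\label{lem:categorical}
If $A$ is infinite and does not map onto $\omega$, then every structure on $A$ is $\omega$-categorical.
\end{lemma}
\begin{proof}
The sets that do not map onto $\omega$ are closed under finite products \cite[Theorem~1(vi)]{Truss1974}. So $A^k$ does not map onto $\omega$, and by Kuratowski's theorem \cite[Proposition~5.3]{Halbeisen2025}, $\mathscr{P}(A^k)$ has no countably infinite subset. The $\varnothing$-definable subsets of $A^k$ form a countable set, which is therefore finite.
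\end{proof}

In an $\omega$-categorical structure, the type of every tuple is isolated by a single formula. This gives, without any choice, the \emph{extension property}: a finite elementary map between elementarily equivalent $\omega$-categorical structures extends to an elementary map on any larger finite domain.

For $S\in\fin(A)$, let $\acl(S)$ be the union of the finite $S$-definable subsets of $A$. If $\mathfrak{A}$ is $\omega$-categorical, then $\acl$ is a closure operator on $\fin(A)$. An elementary map $\sigma$ defined on $\acl(S)$ carries it onto $\acl(\sigma[S])$. In particular, $|\acl(S)|$ is bounded in terms of $|S|$.

An infinite definable subset of $A^k$ is \emph{minimal} if it is not the union of two disjoint infinite definable sets. We call $\mathfrak{A}$ \emph{piecewise minimal} if it is $\omega$-categorical and $A$ is the disjoint union of finitely many $\varnothing$-definable minimal sets. The next two lemmas are standard, and we include the proofs to show that they need no choice.

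\begin{lemma}\label{lem:generic}
Let $\mathfrak{A}$ be $\omega$-categorical, let $X\subseteq A^k$ be a $\varnothing$-definable minimal set, and let $\sigma:S\to S'$ be an elementary bijection between finite subsets of $A$. If $\bar p\in X\setminus\acl(S)^k$ and $\bar q\in X\setminus\acl(S')^k$, then $\sigma$ extends to an elementary map sending $\bar p$ to $\bar q$.
\end{lemma}
\begin{proof}
By minimality, $\bar p$ satisfies a formula with parameters in $S$ if and only if infinitely many members of $X$ do. The same holds for $\bar q$ and $S'$. The property of having infinitely many solutions in $X$ is preserved by $\sigma$.
\end{proof}

\begin{lemma}\label{lem:exchange}
In a piecewise minimal structure, $\acl$ satisfies exchange.
\end{lemma}
\begin{proof}
Suppose that $a\in\acl(S\cup\{b\})\setminus\acl(S)$ but $b\notin\acl(S\cup\{a\})$. Let $X\ni a$ and $Y\ni b$ be $\varnothing$-definable minimal sets. Given $r$, take distinct $a_1,\dots,a_r\in X\setminus\acl(S)$ and then $b'\in Y\setminus\acl(S\cup\{a_1,\dots,a_r\})$. By two applications of Lemma~\ref{lem:generic}, each $\langle a_i,b'\rangle$ has the same type over $S$ as $\langle a,b\rangle$. So $|\acl(S\cup\{b'\})|\geqslant r$, which is impossible for large $r$.
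\end{proof}

In such a structure we may therefore speak of independence, bases, and dimension of finite sets. The next lemma is a choiceless version of a fact familiar for countable structures (compare~\cite{Braunfeld2022}). For amorphous sets it is close to the analysis in~\cite{Truss1995}.

\begin{lemma}\label{lem:degenerate}
Every piecewise minimal structure in which $\acl$ is degenerate is cellular.
\end{lemma}
\begin{proof}
Let $A$ be the union of the $\varnothing$-definable minimal sets $A_1,\dots,A_s$. By exchange, the sets $\acl(\{a\})\setminus\acl(\varnothing)$ for $a\notin\acl(\varnothing)$ partition $A\setminus\acl(\varnothing)$. Call them \emph{blocks}, and let $m$ bound their sizes. By degeneracy, the finite closed sets are exactly the unions of $\acl(\varnothing)$ with finitely many blocks.

For $1\leqslant k\leqslant m$, let $W_k\subseteq A^k$ be the set of enumerations of blocks of size $k$. Membership in $W_k$ depends only on the type of a tuple, so $W_k$ is $\varnothing$-definable. It is empty or infinite, since blocks do not meet $\acl(\varnothing)$.

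We claim that $W_k$ is the disjoint union of finitely many minimal sets. The projection of $W_k$ to the first coordinate has fibers of size at most $m!$. Hence the projection of any infinite definable subset of $W_k$ contains a cofinite subset of some $A_i$. If $W_k$ had more than $s\cdot m!$ pairwise disjoint infinite definable subsets, then more than $m!$ of their projections would have a common point, which is impossible. So if $W_k\neq\varnothing$, it has a partition into the greatest possible number of infinite definable sets, and these are minimal.

Let $X_1,\dots,X_t$ be the minimal sets so obtained for all $k$. Name a finite set $E$ over which they are definable, and let $K=\acl(E)$. As cells take $K$, if it is non-empty, and the blocks disjoint from $K$. Give the enumerations of $K$ the color $0$. Give an enumeration of any other cell the color $j$ if it belongs to $X_j$.

Let $\bar p$ and $\bar q$ enumerate different cells and have the same color, and put $\tau=(\bar p\ \bar q)$. Then $\tau$ is the identity on $K$. Suppose that $\tau$ is elementary on $U$, where $U$ is the union of $K$ and finitely many cells, and let $P$ be a further cell. Let $\bar r$ be $\bar p$ or $\bar q$ if one of these enumerates $P$, and any enumeration of $P$ otherwise. Then $\bar r$ and $\tau\bar r$ lie in the same $X_j$, and their entries lie outside the closed sets $U$ and $\tau[U]$, respectively. By Lemma~\ref{lem:generic}, $\tau$ is elementary on $U\cup P$. By induction, $\tau$ is elementary on every finite set, so it is an automorphism.
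\end{proof}

\begin{theorem}\label{thm:nonprojective}
If $A$ is amorphous and not of projective type, then every structure on $A$ is cellular.
\end{theorem}
\begin{proof}
Let $\mathfrak{A}$ be a structure on $A$. It is $\omega$-categorical by Lemma~\ref{lem:categorical}, and $A$ itself is minimal. It suffices to show that $\acl$ is locally homogeneous. For then it is a pregeometry by Lemma~\ref{lem:exchange}, hence degenerate by hypothesis, and Lemma~\ref{lem:degenerate} applies.

Let $S\subseteq T$ be finite closed sets and let $a,b\in T\setminus S$. By exchange, $T$ has bases $a_1,\dots,a_r$ and $b_1,\dots,b_r$ over $S$ with $a_1=a$ and $b_1=b$. By Lemma~\ref{lem:generic}, the map that fixes $S$ pointwise and sends each $a_i$ to $b_i$ is elementary. Extend it to an elementary map $\pi$ on $T$. The range of $\pi$ is $\acl(S\cup\{b_1,\dots,b_r\})=T$.

Now let $U\supseteq T$ be finite and closed, with basis $B$ over $T$. By Lemma~\ref{lem:generic}, the union of $\pi$ and the identity on $B$ is elementary, and in the same way it extends to an elementary permutation of $U$. Elementary permutations of closed sets preserve $\acl$, so $\pi$ is as required.
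\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:amorphous}]
A function from a subset of $X$ to itself can be extended to $X$ by the identity. Hence dual Dedekind finiteness passes to subsets, and so does eventual periodicity of all self-maps.

If $A$ is of projective type, then $\mathscr{P}(A)$ is dually Dedekind infinite by \cite[Theorem~3.2]{Hu2025}, and therefore so is $\mathscr{P}(A)^n$. Otherwise, all self-maps of $\fin(A)^{2n}$ are eventually periodic by Theorems~\ref{thm:nonprojective} and~\ref{thm:periodic}. Fix $a\in A$. Sending a finite $B\subseteq A$ to $\langle B,\varnothing\rangle$ and a cofinite $B$ to $\langle A\setminus B,\{a\}\rangle$ embeds $\mathscr{P}(A)$ in $\fin(A)^2$. So all self-maps of $\mathscr{P}(A)^n$ are eventually periodic, and $\mathscr{P}(A)^n$ is dually Dedekind finite.
\end{proof}

\section{Towers of finite sets}\label{sec:towers}
A \emph{tower} in a structure $\mathfrak{M}$ on $M$ is a sequence
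\[
S_0\subsetneq S_1\subsetneq S_2\subsetneq\cdots
\]
of finite subsets of $M$ such that, for every $n$, each elementary permutation of $S_{n+1}$ that fixes $S_0$ pointwise maps $S_n$ onto itself.

In this section, we work in $\mathsf{ZFC}$ and construct towers in three situations. Two of the constructions develop the idea, used in \cite[Lemma~2.2]{Hu2025}, of adding to a finite set a piece that can be recognized by its size.

\begin{lemma}\label{lem:triangle}
Let $\mathfrak{M}$ be piecewise minimal, and suppose that $\acl$ is not degenerate. Then $\langle M,R\rangle$ has a tower for some definable ternary relation $R$.
\end{lemma}
\begin{proof}
Take a non-empty finite $S$ and $d\in\acl(S)\setminus\bigcup_{a\in S}\acl(\{a\})$, and shrink $S$ until it is minimal with $d\in\acl(S)$. Then $S$ contains distinct points $b$ and $c$. Name its other points. Now $d\in\acl(\{b,c\})$, while $d\notin\acl(\{b\})\cup\acl(\{c\})$. So $\{b,c,d\}$ is dependent and its proper subsets are independent. Let $R$ be the set of triples having the type of $\langle b,c,d\rangle$, and let $X\ni b$ and $Y\ni c$ be $\varnothing$-definable minimal sets.

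Choose distinct points $b_i\in X$ and $c_{i,j}\in Y$ ($j\leqslant i<\omega$) that together are independent. By Lemma~\ref{lem:generic} and the extension property, there are $d_{i,j}$ with $\langle b_i,c_{i,j},d_{i,j}\rangle\in R$. Put
\[
U_i=\{b_i\}\cup\{c_{i,j},d_{i,j}\mid j\leqslant i\},\qquad S_n=\bigcup_{i\leqslant n}U_i.
\]
For fixed $i$, the sets $\acl(\{b_i,c_{i,j}\})\setminus\acl(\{b_i\})$ are pairwise disjoint by exchange, so $|U_i|=2i+3$.

The dimension of $S_n$ is the sum of the dimensions of $U_0,\dots,U_n$. Hence any independent subsets of $U_0,\dots,U_n$, respectively, are pairwise disjoint and have an independent union. It follows that the $U_i$ are pairwise disjoint and that each triple in $R\cap S_n^3$ lies within a single $U_i$.

Join two points of $S_n$ if they occur together in a triple from $R\cap S_n^3$. The components of this graph are $U_0,\dots,U_n$. Their sizes are distinct, so an $R$-preserving permutation of $S_n$ maps each of them onto itself. Thus $\langle S_n\rangle_{n\in\omega}$ is a tower in $\langle M,R\rangle$.
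\end{proof}

Recall that a formula $\phi(\bar x;\bar y)$ has the \emph{order property} if, in some elementary extension, there are $\bar a_i,\bar b_i$ ($i\in\omega$) such that $\phi(\bar a_i;\bar b_j)$ holds exactly when $i<j$. A structure is \emph{stable} if no formula has the order property.

\begin{lemma}\label{lem:order}
Let $\langle M,Q\rangle$ be $\aleph_1$-saturated, where $Q$ is a binary relation with the order property. Then $\langle M,Q\rangle$ has a tower.
\end{lemma}
\begin{proof}
Let $I$ be the linear order $0<1<2<\dots<2^*<1^*<0^*$. By Ramsey's theorem and saturation, there is an indiscernible sequence $\langle a_i,b_i\rangle_{i\in I}$ such that $Q(a_i,b_j)$ holds exactly when $i<j$. The $a_i$ are distinct, and so are the $b_i$. Put
\[
X_n=\{a_i,b_i,a_{i^*},b_{i^*}\mid i\leqslant n\}\quad(n\in\omega),\qquad X=\bigcup_{n\in\omega}X_n.
\]
For $x,e\in X$ and $Y\subseteq X$, define
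\begin{align*}
\Delta(x,e)&=\{y\in X\mid Q(x,y)\nleftrightarrow Q(e,y)\text{ or }Q(y,x)\nleftrightarrow Q(y,e)\},\\
\rho(x,Y)&=\min_{e\in X_0}|\Delta(x,e)\cap Y|.
\end{align*}
For $i\in\omega$, indiscernibility shows that $\Delta(a_i,a_0)$, $\Delta(b_i,b_0)$, $\Delta(a_{i^*},a_{0^*})$, and $\Delta(b_{i^*},b_{0^*})$ are subsets of $X_i$. So $\rho(x,X)$ is finite for every $x\in X$.

We claim that
\begin{equation}\label{eq:far}
\rho(x,X_n)\geqslant n\qquad\text{for all }x\in X\setminus X_n.
\end{equation}
Such an $x$ is $a_j$ or $b_j$ for some $j$ with $n<j<n^*$. Let $e\in X_0$ and $1\leqslant i\leqslant n$. If $x=a_j$, then $Q(x,b_i)$ fails and $Q(x,b_{i^*})$ holds, whereas $Q(e,b_i)\leftrightarrow Q(e,b_{i^*})$ by indiscernibility. So $\Delta(x,e)$ contains $b_i$ or $b_{i^*}$. If $x=b_j$, then $Q(a_i,x)$ holds and $Q(a_{i^*},x)$ fails, and in the same way $\Delta(x,e)$ contains $a_i$ or $a_{i^*}$. This proves \eqref{eq:far}.

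Let $B_r=\{x\in X\mid\rho(x,X)\leqslant r\}$. These sets form a chain with union $X$, and $X_0\subseteq B_r\subseteq X_{r+1}$ by \eqref{eq:far}. Given $r$, we can therefore choose $h(r)$ so large that $B_{h(r)}$ properly includes $X_{r+1}$ and contains at least $r+1$ elements of $\Delta(x,e)$ for all $x\in X_{r+1}\setminus B_r$ and $e\in X_0$. Then
\[
B_r=\{x\in B_{h(r)}\mid\rho(x,B_{h(r)})\leqslant r\}.
\]
Indeed, $B_r$ is included in the right-hand side because $\rho(x,Y)$ is monotone in $Y$. The points of $X_{r+1}\setminus B_r$ are excluded by the choice of $h(r)$, and the points outside $X_{r+1}$ by \eqref{eq:far}.

The right-hand side is invariant under every $Q$-preserving permutation of $B_{h(r)}$ that fixes $X_0$ pointwise. Hence the sets $S_n=B_{h^n(0)}$ form a tower.
\end{proof}

For the stable case we use the following standard facts about stable theories (see \cite[Chaps.~7--9]{Tent2012}).
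\begin{enumerate}[label=\upshape(S\arabic*)]
  \item An infinite sequence that is indiscernible over a set is totally indiscernible over that set. No definable set splits a totally indiscernible set into two infinite parts.
  \item Forking has finite character and coincides with dividing. Non-forking is transitive, and no type forks over its own domain.
  \item Two distinct $1$-types over a model that do not fork over $\varnothing$ lie in different classes of some $\varnothing$-definable equivalence relation with finitely many classes (the finite equivalence relation theorem).
\end{enumerate}
Say that a binary relation $Q$ on $M$ is \emph{wide} if there are $k\in\omega$ and $b_i\in M$ ($i\in\omega$) such that each set $\{x\mid Q(x,b_i)\}$ is infinite, while every $x$ satisfies $Q(x,b_i)$ for at most $k$ values of $i$.

\begin{lemma}\label{lem:wide}
Let $\langle M,Q\rangle$ be stable and $\aleph_1$-saturated, where $Q$ is wide. Then $\langle M,Q\rangle$ has a tower.
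\end{lemma}
\begin{proof}
Let $k$ and the $b_i$ witness that $Q$ is wide. For each $i$, choose a \emph{row} $\bar c_i=\langle c_{i,j}\rangle_{j\in\omega}$ of distinct solutions of $Q(x,b_i)$. By Ramsey's theorem and compactness, we may assume that each row is indiscernible over the union of the other rows. Extracting an indiscernible sequence from $\langle b_i,\bar c_i\rangle_{i\in\omega}$ preserves all of these properties, so we may also assume that this sequence is indiscernible. By saturation, the whole array can be found in $M$. By (S1), each row is totally indiscernible over the others.

If $Q(c_{0,j},b_1)$ held, then $Q(c_{0,j},b_i)$ would hold for all $i>0$, contrary to the bound $k$. So $Q(x,b_1)$ fails on $\bar c_0$ and holds on $\bar c_1$. These two rows are thus disjoint, and by (S1) their union is not totally indiscernible. Hence there is an $m\geqslant1$ such that some permutation of $\{c_{0,j},c_{1,j}\mid j<m\}$ is not elementary. By indiscernibility, the same conclusions hold for any two rows, with the same $m$. Put
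\[
U_i=\{c_{i,j}\mid j<m+i\},\qquad S_n=\bigcup_{i\leqslant n}U_i.
\]

Let $H$ be the group of elementary permutations of $S_n$. For $x,y\in S_n$, write $x\sim y$ if $x=y$ or the transposition $(x\ y)$ belongs to $H$. This is an $H$-invariant equivalence relation, and $H$ contains every permutation that moves only points of one class. Each $U_i$ lies within a class, by total indiscernibility. No class includes two of the $U_i$, by the choice of $m$. So the classes are $U_0,\dots,U_n$. Their sizes are distinct, so $H$ preserves each of them, and $\langle S_n\rangle_{n\in\omega}$ is a tower.
\end{proof}

It remains to find relations to which the last two lemmas apply. The following result and its proof are due to Simon~\cite{Simon2021}.

\begin{lemma}\label{lem:simon}
In an unstable $\aleph_1$-saturated structure, some definable binary relation has the order property.
\end{lemma}
\begin{proof}
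The order property is symmetric in the two groups of variables. So it suffices to shorten the second group, at the cost of parameters, when $\phi(\bar x;\bar y,z)$ has the order property and $\bar y$ is non-empty. We use the following consequence of compactness. A formula has the order property if one of its instances holds on an infinite initial segment, and fails on the infinite remainder, of a sequence indiscernible over the parameters of the formula.

Name the parameters of $\phi$, and take an indiscernible sequence $\langle\bar a_i,\bar b_i,c_i\rangle_{i\in\mathbb{Q}}$ such that $\phi(\bar a_i;\bar b_j,c_j)$ holds exactly when $i<j$. If $\langle\bar a_i\rangle_{i\neq0}$ is indiscernible over $c_0$, then $\phi(\bar x;\bar y,c_0)$ has the order property.

Suppose it is not. The type over $c_0$ of an increasing tuple from $\langle\bar a_i\rangle_{i\neq0}$ depends only on its length and on its number of negative indices. So there are two increasing tuples with different types over $c_0$ that differ in a single index, which is negative in the first and positive in the second. Using their common entries as parameters, we obtain $\psi(\bar x;z)$ such that, for non-zero $i$ near $0$, $\psi(\bar a_i;c_0)$ holds exactly when $i<0$. Then $\psi$ has the order property.
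\end{proof}

\begin{theorem}\label{thm:towers}
Let $\mathfrak{M}$ be $\omega$-categorical and $\aleph_1$-saturated. Suppose that either
\begin{enumerate}[label=\upshape(\alph*)]
  \item $\mathfrak{M}$ is piecewise minimal and $\acl$ is not degenerate, or
  \item $M$ has arbitrarily large finite families of pairwise disjoint infinite definable subsets.
\end{enumerate}
Then $\langle M,R\rangle$ has a tower for some definable ternary relation $R$.
\end{theorem}
\begin{proof}
Case (a) is Lemma~\ref{lem:triangle}, so assume (b). It suffices to find a definable binary relation $Q$ such that $\langle M,Q\rangle$ has a tower, since we may then take $R=Q\times M$. For definable $Q$, the structure $\langle M,Q\rangle$ is $\aleph_1$-saturated, and it is stable if $\mathfrak{M}$ is. If $\mathfrak{M}$ is unstable, we are done by Lemmas~\ref{lem:simon} and~\ref{lem:order}.

Suppose that $\mathfrak{M}$ is stable. There are only finitely many $\varnothing$-definable equivalence relations on $M$, so by (S3) only finitely many $1$-types over $M$ do not fork over $\varnothing$. By (b), there are infinitely many non-algebraic $1$-types over $M$. Hence one of them, say $p$, forks over $\varnothing$.

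We now use (S2). Take a finite $B\subseteq M$ of least size such that $p{\upharpoonright}B$ forks over $\varnothing$. Then $B\neq\varnothing$. Pick $b\in B$ and put $D=B\setminus\{b\}$. Since $p{\upharpoonright}D$ does not fork over $\varnothing$, the type $p{\upharpoonright}B$ forks over $D$. So it contains a formula $Q(x,b)$ that divides over $D$, where $Q$ is $D$-definable. Thus there are $b_i\in M$ ($i\in\omega$), each with the type of $b$ over $D$, and a $k$ such that any $k+1$ of the formulas $Q(x,b_i)$ are inconsistent. Each of these formulas has infinitely many solutions, as $p$ is non-algebraic. So $Q$ is wide, and Lemma~\ref{lem:wide} applies.
\end{proof}

\section{Non-cellular structures and dual Dedekind finiteness}\label{sec:main}
We return to $\mathsf{ZF}$. The set $A$ need not contain an infinite increasing chain of finite sets, but a tower in any elementarily equivalent structure is enough.

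\begin{lemma}\label{lem:surjection}
Let $\mathfrak{A}$ be an $\omega$-categorical structure on $A$, and suppose that some $\mathfrak{M}\equiv\mathfrak{A}$ has a tower. Then $\fin(A)$ is dually Dedekind infinite and $\mathfrak{A}$ is not cellular.
\end{lemma}
\begin{proof}
Let $\langle S_n\rangle_{n\in\omega}$ be a tower in $\mathfrak{M}$. Fix an elementary map $\sigma_0:S_0\to A$, and let $E$ be its range. Let $\Sigma_n$ be the set of elementary maps $S_n\to A$ extending $\sigma_0$, and put $\mathcal{O}_n=\{\sigma[S_n]\mid\sigma\in\Sigma_n\}$. The sets $\mathcal{O}_n$ are pairwise disjoint, since the sizes of the $S_n$ are distinct. Define $f:\fin(A)\to\fin(A)$ by
\[
f(S)=
\begin{cases}
\sigma[S_n] & \text{if $S=\sigma[S_{n+1}]$ with $n\in\omega$ and $\sigma\in\Sigma_{n+1}$,}\\
S & \text{if $S\notin\bigcup_{n\in\omega}\mathcal{O}_{n+1}$.}
\end{cases}
\]
If $\sigma,\sigma'\in\Sigma_{n+1}$ have the same range, then $\sigma^{-1}\circ\sigma'$ is an elementary permutation of $S_{n+1}$ fixing $S_0$ pointwise, so $\sigma[S_n]=\sigma'[S_n]$. Thus $f$ is well defined.

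By the extension property, $f$ maps $\mathcal{O}_{n+1}$ onto $\mathcal{O}_n$, so $f$ is surjective. It is not injective, since it sends both $E$ and the members of $\mathcal{O}_1$ to $E$. In particular, $f$ is not eventually periodic. As $f$ commutes with all members of $\Aut_E(\mathfrak{A})$, Lemma~\ref{lem:periodic} shows that $\mathfrak{A}$ is not cellular.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:periodic} and the observation after it, we have $(5)\Rightarrow(3)\Rightarrow(2)$. The implications $(2)\Rightarrow(1)$ and $(5)\Rightarrow(4)$ are trivial. So let $\mathfrak{A}$ be a non-cellular structure on $A$. We must show that both (1) and (4) fail. Note that $A$ is infinite.

Suppose first that there is a surjection $p:A\to\omega$. Deleting from each non-empty $S\in\fin(A)$ the points at which $p{\upharpoonright}S$ is greatest, and fixing $\varnothing$, gives a non-injective surjection of $\fin(A)$ onto itself. So (1) fails. Every automorphism of the relation $\{\langle x,y,z\rangle\in A^3\mid p(x)\leqslant p(y)\}$ preserves $p$, so its automorphism group has infinitely many orbits. By Lemma~\ref{lem:orbits}, (4) fails.

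Suppose now that $A$ does not map onto $\omega$. Then $\mathfrak{A}$ is $\omega$-categorical by Lemma~\ref{lem:categorical}. If $\mathfrak{A}$ does not satisfy condition (b) of Theorem~\ref{thm:towers}, partition $A$ into the greatest possible number of infinite definable sets and name the parameters involved. The resulting structure is piecewise minimal and still not cellular, so it satisfies (a) by Lemma~\ref{lem:degenerate}. We may therefore assume that $\mathfrak{A}$ satisfies (a) or (b). By the extension property, so does every model of its theory $T$.

As in~\cite{Bodor2025}, we code $T$ by a subset of $\omega$ and pass to the inner model $L[T]$, which satisfies $\mathsf{ZFC}$. There $T$ is consistent, so it has a model $\mathfrak{M}$ that is $\aleph_1$-saturated in the sense of $L[T]$. Satisfaction in $\mathfrak{M}$ is absolute, and all finite subsets of $M$ and finite maps between them belong to $L[T]$. Hence $\omega$-categoricity, conditions (a) and (b), and the property of being a tower are absolute as well. Theorem~\ref{thm:towers}, applied in $L[T]$, gives a formula $\theta(x,y,z,\bar e)$ defining a relation $R'$ on $M$ such that $\langle M,R'\rangle$ has a tower.

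Choose $\bar a$ in $A$ with the same type as $\bar e$, and let $R$ be the relation on $A$ defined by $\theta(x,y,z,\bar a)$. Then $\langle A,R\rangle$ is $\omega$-categorical and elementarily equivalent to $\langle M,R'\rangle$. By Lemma~\ref{lem:surjection}, $\fin(A)$ is dually Dedekind infinite and $R$ is not cellular.
\end{proof}

\section{Two permutation models}\label{sec:models}
In this section, we show that Theorem~\ref{thm:main} is sharp in several respects. We use permutation models with finite supports (see \cite[Chap.~4]{Jech1973}). The proof of Theorem~\ref{thm:main} is unchanged in the presence of atoms, since a theory is a pure set. Both statements below concern only a bounded number of iterations of the power set operation, so they transfer to $\mathsf{ZF}$ by the Jech--Sochor theorem \cite[Theorem~6.1]{Jech1973}.

\begin{theorem}
It is consistent with $\mathsf{ZF}$ that there is an amorphous set $A$ on which every binary relation is cellular, although $\fin(A)$ is dually Dedekind infinite.
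\end{theorem}
\begin{proof}
We use the model of \cite[Section~2]{Hu2025}. Its atoms form an infinite vector space $A$ over $\mathbb{F}_2$, acted on by the general linear group. By \cite[Lemmas~2.1 and~2.2]{Hu2025}, $A$ is amorphous and $\fin(A)$ is dually Dedekind infinite there.

Let $Q\subseteq A^2$ be supported by a finite subspace $E$. As cells take the cosets of $E$. Give the enumerations of $E$ one special color, and give an enumeration $\bar p$ of any other coset the color $\langle p_j+p_0\rangle_{j<|E|}$. The partition and the coloring are supported by $E$.

Suppose that $\bar p$ and $\bar q$ enumerate different cells and have the same color. Then $\tau=(\bar p\ \bar q)$ fixes $E$ pointwise and commutes with translations by elements of $E$. So for all $x,y\in A$, $\lambda,\mu\in\mathbb{F}_2$, and $e\in E$,
\[
\lambda x+\mu y=e\iff\lambda\tau(x)+\mu\tau(y)=e.
\]
Hence, for each pair $\langle x,y\rangle$, some member of the group fixes $E$ pointwise and sends this pair to $\langle\tau(x),\tau(y)\rangle$. Therefore $\tau$ preserves $Q$.
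\end{proof}

\begin{theorem}\label{thm:bipartite}
It is consistent with $\mathsf{ZF}$ that there are sets $A$ and $B$ such that $\fin(A)$ and $\fin(B)$ are dually Dedekind finite, while $\fin(A)\times\fin(B)$ and $\mathscr{P}(A)$ are dually Dedekind infinite.
\end{theorem}
\begin{proof}
Let the atoms be the vertices of the countable random bipartite graph, with sides $A$ and $B$. Thus, for disjoint finite subsets $U,V$ of either side, infinitely many vertices of the other side are adjacent to all of $U$ and to none of $V$. Take the group of automorphisms that preserve the sides. Every finite partial isomorphism preserving the sides extends to a member of this group.

Let $R\subseteq A^3$ have finite support $E$. Use singletons as cells. Give each point of $E\cap A$ its own color, and color every other point of $A$ by its set of neighbors in $E\cap B$. On any triple from $A$, a transposition of two points of the same color agrees with a member of the group that fixes $E$ pointwise. So $R$ is cellular. By Theorem~\ref{thm:main}, $\fin(A)$ is dually Dedekind finite, and by symmetry so is $\fin(B)$.

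The neighborhoods of two distinct vertices differ in infinitely many points, so every non-trivial automorphism of the graph moves infinitely many vertices. Hence the graph is not cellular. By Theorem~\ref{thm:main}, $\fin(A\cup B)$ is dually Dedekind infinite, and it is equinumerous with $\fin(A)\times\fin(B)$.

Finally, let $\mathcal{F}$ be the set of finite sets of two-element subsets of $B$, regarded as finite graphs. Deleting all components with the greatest number of edges is a non-injective surjection of $\mathcal{F}$ onto itself. For $G\in\mathcal{F}$, let $g(G)$ be the set of $a\in A$ that are adjacent to both elements of some member of $G$. For distinct $b,c\in B$, we have $\{b,c\}\in G$ if and only if $g(G)$ contains all common neighbors of $b$ and $c$. So $g$ embeds $\mathcal{F}$ in $\mathscr{P}(A)$, which is therefore dually Dedekind infinite.
\end{proof}

\section{Open questions}
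If $\mathscr{P}(A)$ is dually Dedekind finite, then every structure on $A$ is cellular by Theorem~\ref{thm:main}. By Theorem~\ref{thm:bipartite}, the converse is not provable. Theorem~\ref{thm:amorphous} answers the following two questions positively for amorphous sets, but we have not settled them for arbitrary sets.

\begin{question}
Does $\mathsf{ZF}$ prove that $\mathscr{P}(A)^2$ is dually Dedekind finite whenever $\mathscr{P}(A)$ is?
\end{question}

\begin{question}
Does $\mathsf{ZF}$ prove that, if $\mathscr{P}(A)$ is dually Dedekind finite, then every function from $\mathscr{P}(A)$ to itself is eventually periodic?
\end{question}

\end{document}
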